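\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Modp}{\mathsf{Mod}_{\mathsf{p}}}
\newcommand{\extAsm}{\mathsf{extAsm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\pairing}[1]{\langle #1\rangle}
\newcommand{\Tur}{\mathfrak{T}}
\newcommand{\Med}{\mathfrak{M}}
\newcommand{\Dd}{\mathfrak{D}}
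\newcommand{\exf}{\exists_{\mathsf{f}}}
\newcommand{\unf}{\forall_{\mathsf{f}}}
\newcommand{\Dial}{\mathfrak{Dial}_{\mathsf{f}}}

\begin{document}

\title[Computable Reducibilities as Quantifier Completions]{Computable Reducibilities as Quantifier Completions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trotta, Valenti, and de Paiva proved that the Lawvere doctrines of Medvedev, Muchnik, and Weihrauch reducibility, and of their variants, are quantifier completions. This paper derives all seven of their isomorphisms from one elementary lemma about doctrines of functions.

We read each computational problem as an element of the completion, so that the order of the completion spells out the definition of the reducibility. It remains to see that no element is missed, and this follows by splitting one surjection. The argument constructs no quantifiers and uses no characterization of completions. As a corollary, we recover the link between extended strong Weihrauch reducibility and the Dialectica construction on the Turing doctrine.
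\end{abstract}

\maketitle

\section{Introduction}

Lawvere's doctrines \cite{Law69} have been a standard tool in realizability since the introduction of triposes \cite{HJP80}. A recurring theme is that the doctrines of interest arise from simpler ones by adding quantifiers freely. Hofstra \cite{Hof06} showed this for realizability triposes, and Trotta \cite{Tro20} described the completion of a general doctrine. Frey \cite{Fre13,Fre24} and Maietti and Trotta \cite{MT23} gave criteria for recognizing such completions.

Reducibilities have received similar attention. Bauer \cite{Bau22} identified instance degrees with extended Weihrauch degrees, and Maschio and Trotta \cite{MT25} lifted this identification to triposes. Pradic and Price \cite{PP25} presented Weihrauch problems as containers. The main result of Trotta, Valenti, and de Paiva \cite{TVdP25} is that their doctrines of reducibilities are quantifier completions. It consists of three isomorphisms over the category of sets,
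\[
\Med\cong\Tur^{\unf},\qquad \Med_w\cong(\A_w)^{\unf},\qquad \Dd\cong\Med^{\exf},
\]
and four over categories of computable maps,
\[
\mathfrak{W}\cong\mathfrak{eW}^{\exists},\qquad
\mathfrak{SW}\cong\mathfrak{sW}^{\exists},\qquad
\mathfrak{rW}\cong\mathfrak{erW}^{\exists},\qquad
\mathfrak{tW}\cong\mathfrak{etW}^{\exists}.
\]
The first and third together exhibit $\Dd$ as the full Dialectica construction on the Turing doctrine $\Tur$.

In this paper, we give one short proof of all seven isomorphisms, naturality included, for every partial combinatory algebra and every elementary subalgebra.

The proofs in \cite{TVdP25} map each completion onto the concrete doctrine. Over sets this map forgets information, so reductions have to be translated in both directions, using choice functions adapted to the reduction at hand. The recognition criteria offer a second route. There one must construct the quantifiers, check the Beck--Chevalley condition, show that the generators are prime and cover all predicates, and prove the criterion itself.

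We instead include the concrete doctrine in the completion. There is then nothing to translate: on the included elements, the order of the completion is the reducibility. For surjectivity, we observe that every element of a full completion retracts onto its image. This step uses only the reflexivity of the order, so it serves both quantifiers and all reducibilities at once.

The ingredients are familiar. Graphs of set-valued maps occur in the surjectivity arguments of \cite{TVdP25} and underlie \cite{PP25}; see also \cite[Prop.~3.8]{Bau22}. Frey \cite[Sec.~1]{Fre24} splits surjections to replace spans by relations when deriving the notion of uniform preorder. Our contribution is to show that this one retraction carries the whole theorem. The real saving is in the three isomorphisms over sets. For the other four, the argument of \cite{TVdP25} is already an unfolding of definitions, which here becomes a special case of the common lemma.

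The paper is organized as follows. Section~\ref{sec:pca} fixes notation, and Section~\ref{sec:doc} recalls the completions and proves the lemma. Sections~\ref{sec:med}, \ref{sec:wei}, and~\ref{sec:dial} define the doctrines above and deduce the isomorphisms. Section~\ref{sec:concl} concludes. As in \cite{TVdP25}, the axiom of choice is assumed; Proposition~\ref{prop:ac} shows that it has to be.

\section{Partial combinatory algebras}\label{sec:pca}

We need very little realizability; the standard reference is \cite{vO08}.

\begin{definition}[PCA]
A \textbf{partial combinatory algebra} is a set $\A$ with a partial binary operation $\cdot$ and elements $\mathsf{k},\mathsf{s}$ such that, for all $a,b,c\in\A$, we have $\mathsf{k}ab=a$, the term $\mathsf{s}ab$ is defined, and $\mathsf{s}abc\simeq ac(bc)$. An \textbf{elementary sub-PCA} is a subset $\A'\subseteq\A$ that is closed under application and contains such $\mathsf{k}$ and $\mathsf{s}$.
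\end{definition}

We fix $\A$ and $\A'$ throughout. We use the usual $\lambda$-notation, in which a closed abstraction with parameters in $\A'$ denotes an element of $\A'$. There is a pairing $\pairing{a,b}$ computed by an element of $\A'$, with projections $\fst,\snd\in\A'$.

The formulas $a\cdot b=c$ and $a\cdot b\in A$ include the assertion that $a\cdot b$ is defined. We write $a\cdot B\subseteq A$ if $a\cdot b\in A$ for all $b\in B$. The set of non-empty subsets of $\A$ is denoted by $\wp^*(\A)$.

\section{Doctrines and their completions}\label{sec:doc}

\begin{definition}[doctrine]
A \textbf{doctrine} on a category $\mC$ with finite products is a functor $P\colon\mC^{\mathrm{op}}\to\Pos$. We call $P_u$ \textbf{reindexing} along $u$. An \textbf{isomorphism} of doctrines on $\mC$ is a natural isomorphism.
\end{definition}

Every fibre below is the poset reflection of a (possibly large) preorder, and we work with representatives. A family of maps between these preorders induces an isomorphism of doctrines as soon as it preserves and reflects the order, commutes with reindexing, and meets every equivalence class.

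\begin{definition}[quantifier completions {\cite{Tro20,TVdP25}}]\label{def:compl}
Let $P$ be a doctrine and $X$ an object. Consider pairs $(f,\alpha)$ with $f\colon Y\to X$ and $\alpha\in P(Y)$. Given a second pair $(g,\beta)$ with $g\colon Z\to X$, put
\begin{align*}
(f,\alpha)\le_\exists(g,\beta)&\iff(\exists h\colon Y\to Z)(gh=f\text{ and }\alpha\le P_h(\beta)),\\
(g,\beta)\le_\forall(f,\alpha)&\iff(\exists h\colon Y\to Z)(gh=f\text{ and }P_h(\beta)\le\alpha).
\end{align*}
To reindex $(f,\alpha)$ along $u\colon X'\to X$, pull $f$ back along $u$ and reindex $\alpha$ along the resulting arrow into $Y$.

For $\mC=\Set$, these two preorders define the \textbf{full existential completion} $P^{\exf}$ and the \textbf{full universal completion} $P^{\unf}$. For any $\mC$, the pairs whose arrow is a projection $X\times Y\to X$, ordered by $\le_\exists$, define the \textbf{pure existential completion} $P^\exists$.
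\end{definition}

\begin{remark}\label{rem:quant}
In each completion, the quantifier along $u$ (a projection, in the pure case) is $(f,\alpha)\mapsto(uf,\alpha)$. The adjunction is the universal property of the pullback, and the Beck--Chevalley condition is the pasting of pullbacks. Isomorphisms of doctrines transport adjoints. Hence the isomorphisms below are automatically isomorphisms of existential, or universal, doctrines.
\end{remark}

All our base categories come with a faithful functor to $\Set$ that preserves finite products. Thus each object $X$ has a set of \emph{points} $x\in X$, arrows are certain functions on points, and the points of $X\times Y$ are the pairs $(x,y)$. Given a set $V$, we call $P$ \textbf{$V$-valued} if $P(X)$ is presented by a preorder on all functions from the points of $X$ to $V$, and $P_u(\alpha)=\alpha\circ u$.

\begin{definition}[table]
Let $P$ be $V$-valued. A \textbf{table} on $X$ is a function $F\colon R\to V$, where $R=X\times Y$ for some object $Y$. When $\mC=\Set$, we also allow any subset $R\subseteq X\times Y$. We regard $F$ as the pair $(\pi_X\colon R\to X,\,F)$ of Definition~\ref{def:compl}.

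Let $G$ be a table with domain $S\subseteq X\times Z$. A \textbf{forward map} from $F$ to $G$ is an arrow $k\colon R\to Z$ such that $(x,k(x,y))\in S$ for all $(x,y)\in R$. We then write
\[G[k](x,y):=G(x,k(x,y)).\]

When $\mC=\Set$, the \textbf{graph} of $\varphi\colon X\to\wp(V)$ is the table $\Gamma\varphi$ with domain $\{(x,v):v\in\varphi(x)\}$ given by $\Gamma\varphi(x,v):=v$.
\end{definition}

The three parts of the following lemma match the three requirements for an isomorphism.

\begin{lemma}[normal form]\label{lem}
Let $P$ be a $V$-valued doctrine, and let $F,G$ be tables on $X$.
\begin{enumerate}
\item With $k$ ranging over the forward maps from $F$ to $G$,
\[
F\le_\exists G\iff(\exists k)(F\le G[k]),\qquad
G\le_\forall F\iff(\exists k)(G[k]\le F).
\]
\item In the completions, reindexing along $u\colon X'\to X$ sends $F$ to the table $F\circ(u\times\id)$ with domain $(u\times\id)^{-1}(\dom F)$. In particular, it sends $\Gamma\varphi$ to $\Gamma(\varphi\circ u)$.
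\item If $\mC=\Set$, then every pair $(f,\alpha)$ is equivalent, in both full completions, to the graph of $\varphi\colon x\mapsto\alpha(f^{-1}(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arrows $h\colon\dom F\to\dom G$ over $X$ are exactly the maps $(x,y)\mapsto(x,k(x,y))$ with $k$ a forward map, and $P_h(G)=G[k]$.

(2) The projection $(u\times\id)^{-1}(\dom F)\to X'$ is a pullback of $\dom F\to X$ along $u$.

(3) The map $e\colon y\mapsto(f(y),\alpha(y))$ is onto $\dom\Gamma\varphi$, so it has a section $s$. We have $\pi_Xe=f$ and $\Gamma\varphi\circ e=\alpha$, and therefore $fs=\pi_X$ and $\alpha\circ s=\Gamma\varphi$. By reflexivity, $e$ and $s$ witness the two inequalities in either completion.
\end{proof}

\section{Medvedev doctrines}\label{sec:med}

A Medvedev reduction is a single program that turns solutions of one problem into solutions of another. Turing reducibility is the case of problems with exactly one solution.

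\begin{definition}[Turing and Medvedev doctrines]
The \textbf{Turing doctrine} $\Tur$ is the $\A$-valued doctrine on $\Set$, and the \textbf{Medvedev doctrine} $\Med$ is the $\wp(\A)$-valued doctrine on $\Set$, with the respective orders
\begin{align*}
\alpha\le_{\mathsf T}\beta&\iff(\exists a\in\A')(\forall x\in X)(a\cdot\beta(x)=\alpha(x)),\\
\varphi\le_{\mathrm M}\psi&\iff(\exists a\in\A')(\forall x\in X)(a\cdot\psi(x)\subseteq\varphi(x)).
\end{align*}
\end{definition}

Here, and for the Muchnik orders below, reflexivity and transitivity are witnessed by $\lambda q.q$ and $\lambda q.a(bq)$.

\begin{theorem}[Medvedev isomorphism]\label{thm:med}
The map $\varphi\mapsto\Gamma\varphi$ is an isomorphism $\Med\cong\Tur^{\unf}$, with inverse $(f,\alpha)\mapsto\alpha\circ f^{-1}$.
\end{theorem}

\begin{proof}
Note that $\Gamma\varphi[k]=k$. So, by Lemma~\ref{lem}(1), $\Gamma\varphi\le_\forall\Gamma\psi$ says that there are a function $k$ and an element $a\in\A'$ with
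\[
a\cdot b=k(x,b)\in\varphi(x)\qquad\text{for all }x\in X\text{ and }b\in\psi(x).\tag{$\star$}
\]
The equation determines $k$, so this says that $\varphi\le_{\mathrm M}\psi$. Lemma~\ref{lem}(2) gives naturality, and Lemma~\ref{lem}(3) gives surjectivity and the inverse.
\end{proof}

\subsection{Muchnik doctrines}
In the non-uniform variant, the program may depend on its input.

\begin{definition}[Muchnik doctrines]
The \textbf{Muchnik doctrine of singletons} $\A_w$ is the $\A$-valued doctrine on $\Set$, and the \textbf{Muchnik doctrine} $\Med_w$ is the $\wp(\A)$-valued doctrine on $\Set$, with the respective orders
\begin{align*}
\alpha\le_{\mathsf{dw}}\beta&\iff(\forall x\in X)(\exists a\in\A')(a\cdot\beta(x)=\alpha(x)),\\
\varphi\le_w\psi&\iff(\forall x\in X)(\forall b\in\psi(x))(\exists a\in\A')(a\cdot b\in\varphi(x)).
\end{align*}
\end{definition}

\begin{theorem}[Muchnik isomorphism]\label{thm:much}
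The same maps give an isomorphism $\Med_w\cong(\A_w)^{\unf}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem}(1), $\Gamma\varphi\le_\forall\Gamma\psi$ is now $(\star)$ with $a$ allowed to depend on $(x,b)$. By choice, such a $k$ exists exactly when $\varphi\le_w\psi$. Lemma~\ref{lem}(2) and (3) apply as before.
\end{proof}

\section{Weihrauch doctrines}\label{sec:wei}

A Weihrauch reduction also transforms instances, and must do so computably. This calls for base categories in which each point $x$ has a \emph{name} $\nu(x)\in\A$.

\begin{definition}[base categories]
The objects of $\Modp$ are the subsets of $\A$. Their points are their elements, and $\nu(p):=p$.

The objects of $\extAsm$ are the \textbf{assemblies}, that is, sets $|X|$ with a relation ${\Vdash_X}\subseteq\A\times|X|$ whose range is $|X|$. Their points are the pairs $(p,\xi)$ with $p\Vdash_X\xi$, and $\nu(p,\xi):=p$.

In both categories, an arrow $u\colon X\to Y$ is a function on points that is \emph{tracked} by some $c\in\A'$, meaning that $c\cdot\nu(x)=\nu(u(x))$ for every point $x$.
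\end{definition}

In \cite{TVdP25}, an arrow of $\extAsm$ is recorded by its two components, a computable map on names and a map ${\Vdash_X}\to|Y|$; these are the same data. The product in $\Modp$ is $\{\pairing{p,q}:p\in X,\ q\in Y\}$. In $\extAsm$ it is $|X|\times|Y|$, where the realizers of $(\xi,\eta)$ are the $\pairing{p,q}$ with $p\Vdash_X\xi$ and $q\Vdash_Y\eta$. In both cases a point of $X\times Y$ amounts to a pair of points, and $\nu(x,y)=\pairing{\nu(x),\nu(y)}$.

The four Weihrauch doctrines differ in three parameters: the base $\mC$, the set $V$ of admissible solution sets, and the input $x*q$ that the backward functional receives for an instance $x$ and a solution $q$.
\[
\begin{array}{l|cc|ccc}
\text{variant}&Q&E&\mC&V&x*q\\ \hline
\text{ordinary}&\mathfrak{W}&\mathfrak{eW}&\Modp&\wp^*(\A)&\pairing{\nu(x),q}\\
\text{strong}&\mathfrak{SW}&\mathfrak{sW}&\Modp&\wp^*(\A)&q\\
\text{realizer-based}&\mathfrak{rW}&\mathfrak{erW}&\extAsm&\wp^*(\A)&\pairing{\nu(x),q}\\
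\text{extended}&\mathfrak{tW}&\mathfrak{etW}&\extAsm&\wp(\A)&\pairing{\nu(x),q}
\end{array}
\]

\begin{definition}[Weihrauch doctrines]
Fix one of the four rows. The \textbf{elementary Weihrauch doctrine} $E$ is the $V$-valued doctrine on $\mC$ with
\[
\alpha\le_E\beta\iff(\exists a\in\A')(\forall x\in X)(\forall q\in\beta(x))(a\cdot(x*q)\in\alpha(x)).
\]
In the \textbf{Weihrauch doctrine} $Q$, a predicate on $X$ is an object $Y$ together with a function $F\colon X\to V^Y$ on points, and reindexing is precomposition. Given also $G\colon X\to V^Z$, we put $F\le_QG$ if there are an arrow $k\colon X\times Y\to Z$ and an element $a\in\A'$ such that
\[
(\forall(x,y)\in X\times Y)\bigl(\forall q\in G(x)(k(x,y))\bigr)\bigl(a\cdot((x,y)*q)\in F(x)(y)\bigr).
\]
\end{definition}

To see that $E$ is a doctrine, note that reflexivity, transitivity, and monotonicity of reindexing along an arrow tracked by $c$ are witnessed by
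\[
\snd,\qquad\lambda w.\,a\pairing{\fst\,w,\,bw},\qquad\lambda w.\,a\pairing{c(\fst\,w),\,\snd\,w}.
\]
In the strong case, they are witnessed by $\lambda q.q$, $\lambda q.a(bq)$, and $a$.

\begin{theorem}[Weihrauch isomorphisms]\label{thm:wei}
In each of the four rows, $Q\cong E^\exists$. The pair $(\pi_X,f)$ corresponds to the predicate $x\mapsto f(x,\cdot)$.
\end{theorem}

\begin{proof}
Writing $F(x,y)$ for $F(x)(y)$ identifies the predicates of $Q$ with the tables, and these are all the pairs of $E^\exists$. The definition of $F\le_QG$ then reads ``$F\le_EG[k]$ for some forward map $k$''. So the orders agree by Lemma~\ref{lem}(1), and reindexing agrees by Lemma~\ref{lem}(2).
\end{proof}

\section{Extended strong Weihrauch reducibility}\label{sec:dial}

The last doctrine of \cite{TVdP25} is the one that connects Weihrauch reducibility with the Dialectica construction.

\begin{definition}[the doctrine $\Dd$]
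A predicate of $\Dd$ on a set $X$ is a function $F\colon R\to\wp(\A)$ with $R\subseteq X\times\wp(\A)$. Reindexing along $u$ is precomposition with $u\times\id$, on the domain $(u\times\id)^{-1}(R)$. Given also $G\colon S\to\wp(\A)$, we put $F\le_DG$ if there are a function $k\colon R\to\wp(\A)$ and an element $a\in\A'$ such that, for all $(x,A)\in R$,
\[
(x,k(x,A))\in S\qquad\text{and}\qquad a\cdot G(x,k(x,A))\subseteq F(x,A).
\]
\end{definition}

\begin{theorem}\label{thm:D}
The map $F\mapsto(\pi_X,F)$ is an isomorphism $\Dd\cong\Med^{\exf}$.
\end{theorem}

\begin{proof}
The predicates of $\Dd$ are tables for $\Med$, and the definition of $F\le_DG$ reads ``$F\le_{\mathrm M}G[k]$ for some forward map $k$''. So order and reindexing agree by Lemma~\ref{lem}(1) and (2). Every graph is a predicate of $\Dd$, so Lemma~\ref{lem}(3) gives surjectivity.
\end{proof}

Building on Hofstra's decomposition of the Dialectica construction \cite{Hof11}, the \emph{full Dialectica construction} is defined in \cite{TVdP25} as $\Dial(P):=(P^{\unf})^{\exf}$. Isomorphic doctrines have isomorphic completions, so Theorems~\ref{thm:med} and~\ref{thm:D} give the following.

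\begin{corollary}[Dialectica isomorphism]
$\Dd\cong\Dial(\Tur)$.
\end{corollary}

\begin{remark}
Let $f,g\colon\A\to\wp\wp(\A)$ be extended Weihrauch predicates in the sense of \cite{Bau22}. For $c\in\A'$, let $g_c(p):=g(c\cdot p)$ if $c\cdot p$ is defined, and $g_c(p):=\emptyset$ otherwise. By definition, $f$ is \emph{extended strong Weihrauch reducible} to $g$ if, for some $c,a\in\A'$,
\[
(\forall p\in\A)(\forall A\in f(p))(\exists B\in g_c(p))(a\cdot B\subseteq A).
\]
Choosing $B$ as a function of $(p,A)$, we see that this holds exactly when $\Gamma f\le_D\Gamma g_c$ for some $c\in\A'$. This is the comparison between the reducibility and the order of $\Dial(\Tur)(\A)$ obtained in \cite{TVdP25}.
\end{remark}

\subsection{Some remarks}
Theorem~\ref{thm:D} shows best what is gained by reversing the map. The original proof builds a relation from each pair $(f,\alpha)$. It then verifies preservation of the order, reflection of the order, and two inequalities for surjectivity, using three different choice functions. Above, the map is an inclusion, and the only choice is the section in Lemma~\ref{lem}(3), which involves no reduction.

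That section cannot be avoided. The role of choice in results of this kind is well known (see \cite{Fre13} for a development without it), and here it is easy to isolate.

\begin{proposition}\label{prop:ac}
Over $\mathsf{ZF}$, the existence of an isomorphism $\Med\cong\Tur^{\unf}$ implies that every surjection has a section.
\end{proposition}

\begin{proof}
Let $e\colon Y\to X$ be onto. By the definition of $\le_{\mathrm M}$, reindexing along $e$ reflects the order in $\Med$, and hence also in $\Tur^{\unf}$. Fix $c\in\A$, and write $c$ for any constant function with that value. Reindexing along $e$ sends $(e,c)$ and $(\id_X,c)$ to $(\pi_1\colon Y\times_XY\to Y,\,c)$ and $(\id_Y,c)$. The diagonal witnesses $(\pi_1,c)\le_\forall(\id_Y,c)$. Therefore $(e,c)\le_\forall(\id_X,c)$, and any witness of this inequality is a section of $e$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We obtained the seven completion theorems of \cite{TVdP25}, and their Dialectica corollary, from Lemma~\ref{lem}. Two facts do the work: a map over $X$ into $X\times Z$ is determined by its second component, and a function between sets splits over its image. The combinators serve only to show that the base categories and the generating doctrines are well defined. The same proof therefore applies to any other class of reduction procedures for which these definitions make sense.

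\end{document}
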